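\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\bbox}{\hfill $\Box$\medskip}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{{\bf\Large The Optimal Berry Esseen Constant for the Lightbulb Process}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start with $n$ lightbulbs, all off, and at stages $r=1,\ldots,k$ toggle independent, uniformly chosen sets of $s_r$ bulbs. Let $X$ be the final number of bulbs on, with mean $\mu$ and variance $\sigma^2>0$. For all $n,k$ and $s_1,\ldots,s_k$ we show that
$$
\sup_{z\in\mathbb R}\left|P\left(\frac{X-\mu}{\sigma}\le z\right)-P(Z\le z)\right|<\frac{2c_*}{\sigma}\le\frac{0.534}{\sigma},
$$
where $Z$ is standard normal and $c_*$ is a constant determined by the Poisson family. The constant $2c_*$ is best possible. The proof represents $X$ as an affine function of a sum of independent Bernoulli variables, and shows that $c_*/\sigma$ is the optimal Berry Esseen bound for such sums. For the standard pattern $s_r=r$, $r=1,\ldots,n$, we also find the leading term of the total variation distance to the clubbed binomial, which is of order $\sqrt n\,e^{-n}$ for odd $n$ and at most $ne^{-2n}$ for even $n$.
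\end{abstract}

\section{Introduction}
The lightbulb process of Rao, Rao and Zhang \cite{rrz} models receptors that switch between two states each time a dermal patch delivers a dose to them. There are $n$ bulbs, initially off, and a switch pattern ${\bf s}=(s_1,\ldots,s_k)\in\{0,\ldots,n\}^k$. At stage $r$ a uniformly chosen set of $s_r$ bulbs is toggled, independently of the other stages, and $X$ counts the bulbs that are on after stage $k$. The standard process has the pattern ${\bf n}=(1,\ldots,n)$. With $(n)_t$ the falling factorial, the eigenvalues of the chain are
\begin{equation}\label{lam}
\lambda_{n,\ell,s}=\sum_{t=0}^\ell\binom{\ell}{t}(-2)^t\frac{(s)_t}{(n)_t},\qquad
\Lambda_\ell=\prod_{r=1}^k\lambda_{n,\ell,s_r},
\end{equation}
and $X$ has mean $\frac n2(1-\Lambda_1)$ and variance $\sigma^2=\frac n4(1-\Lambda_2)+\frac{n^2}4(\Lambda_2-\Lambda_1^2)$, see \cite{zl,gz}.

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put
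$$
d_K(Y)=\sup_{z\in\mathbb R}\left|P\left(\frac{Y-EY}{\sqrt{\Var Y}}\le z\right)-\Phi(z)\right|.
$$
For the standard process, Goldstein and Zhang \cite{gz} used size bias couplings to obtain an explicit bound on $d_K(X)$, asymptotic to $9.06/\sigma$ for even $n$, and a slightly larger bound for odd $n$. Goldstein \cite{g22} improved this to $8.12/\sigma$ for even $n\ge4$ by zero biasing. We determine the best bound of this form that holds for all patterns. With $N_a$ a Poisson variable of mean $a$, let
\begin{equation}\label{cstar}
c_*=\sup_{a>0,\ m\in\mathbb Z}\sqrt a\left(P(N_a\le m)-\Phi\left(\frac{m-a}{\sqrt a}\right)\right).
\end{equation}

\begin{theorem}\label{main}
For every $n$ and every switch pattern with $\sigma^2=\Var X>0$,
$$
\frac1{2\sqrt{1+3\sigma^2}}\le d_K(X)<\frac{2c_*}{\sigma}.
$$
No constant smaller than $2c_*$ is possible, even for patterns with two stages, and
\begin{equation}\label{crange}
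0.26596\ldots=\frac{2}{3\sqrt{2\pi}}\le c_*\le0.267.
\end{equation}
\end{theorem}

In particular, along any sequence of patterns $X$ is asymptotically normal if and only if $\sigma\to\infty$. The choice $m=6$, $a=6.42$ in (\ref{cstar}) gives $0.26601$, a value known as a lower bound for the Berry Esseen constant of Poisson random sums, see \cite{shev}.

For the standard pattern and large $n$, finer information comes from the clubbed binomial $C_n$, a Bin$(n,1/2)$ variable conditioned to have the parity of $n(n+1)/2$. Goldstein and Xia \cite{gx} proved that $d_{TV}(X,C_n)\le2.7314\sqrt n\,e^{-(n+1)/3}$. The true exponents are as follows.

\begin{theorem}\label{tv}
For the standard process, as $n\to\infty$,
$$
d_{TV}(X,C_n)=\begin{cases}
\big(\sqrt{2/\pi}+o(1)\big)\sqrt n\,e^{-n}& n\text{ odd},\\[2pt]
\big(\sqrt{8e^3/\pi}\,\sin^2(\pi\sqrt n/2)+o(1)\big)\,n\,e^{-2n}& n\text{ even}.
\end{cases}
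$$
\end{theorem}

The first step toward Theorem \ref{main} is that the generating function of $X$ has only imaginary zeros, so that $X$ is a constant plus twice a sum of independent Bernoulli variables. Proving normality through zeros is the method of Harper \cite{harper}. For two stages the representation is that of the hypergeometric law by Vatutin and Mikhailov \cite{vm}.

The second step is the optimal bound for Bernoulli sums. Mattner and Schulz \cite{ms} record the general bound $0.5583/\sigma$, and obtain the optimal bound $1/(\sqrt{8\pi}\sigma)$ for symmetric hypergeometric laws. We study a maximizing law by varying its parameters. This approach goes back to Hoeffding \cite{hoe}, and was used by Baillon, Cominetti and Vaisman \cite{bcv} to bound point probabilities.

Section \ref{sec2} treats Bernoulli sums, Section \ref{sec3} proves Theorem \ref{main}, and Section \ref{sec4} proves Theorem \ref{tv}. The numerical inequalities needed in Section \ref{sec2} are verified in the Appendix.

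\section{Sums of Independent Bernoulli Variables}\label{sec2}
\begin{theorem}\label{bern}
If $T$ is a finite sum of independent Bernoulli variables with variance $\sigma^2>0$, then $d_K(T)<c_*/\sigma$. Moreover, (\ref{crange}) holds.
\end{theorem}

Fix $N\ge1$ and $c\in[2\phi(0)/3,\,0.267]$. Let ${\cal P}_N$ be the class of nonconstant variables
$$
S=N_a-N_b'+\xi_1+\cdots+\xi_N-m,
$$
where the summands are independent, $N_a,N_b'$ are Poisson with means $a,b\ge0$, $\xi_i$ is Bernoulli with parameter $p_i\in[0,1]$, and $m\in\mathbb Z$. In this section and the Appendix, $\mu$ and $v=\sigma^2$ are the mean and variance of $S$, $x=\mu/\sigma$, and $q=1-p$. Put
$$
H(S)=P(S\le0)-\Psi(\mu,v),\qquad\Psi(\mu,v)=\Phi(-x)+c/\sigma.
$$
We call $S$ {\em extremal} if it maximizes $H$ over ${\cal P}_N$ and $H(S)\ge0$. Our goal is to show that an extremal law is a shifted Poisson law.

\begin{lemma}\label{facts}
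Let $g$ be the mass function of $S\in{\cal P}_N$ and $d_j=g(j)-g(j-1)$. Then $\sigma g(j)\le0.4689$, $g$ is log-concave, and $d_j^2\ge d_{j-1}d_{j+1}$. If $b=0$ the last inequality is strict whenever $d_{j-1}d_{j+1}>0$.
\end{lemma}

\proof Approximate the Poisson variables by binomials. The first claim is then the theorem of \cite{bcv}, that $\sigma P(T=j)\le0.46882\ldots$ for every Bernoulli sum $T$. The generating function $G(z)$ of a Bernoulli sum has only real zeros, and so does $(1-z)G(z)$. The other claims follow from Newton's inequalities for these two polynomials. When $b=0$ the least point $L$ of the support is unchanged by the approximation, so the factor $1+1/(j-L)$ in Newton's inequality survives in the limit. \bbox

Let $S$ be extremal, and set
$$
A=\frac{\phi(x)}\sigma,\qquad\kappa=\frac c{\phi(x)},\qquad\eta=\frac{\kappa-\mu}{2v},\qquad Q=6\eta+\frac{\mu x^2}v.
$$
Then
\begin{equation}\label{kap}
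\tfrac23e^{x^2/2}\le\kappa\le0.67e^{x^2/2},
\end{equation}
and differentiation gives
$$
\Psi_\mu=-A,\quad\Psi_v=-\eta A,\quad\Psi_{\mu\mu}=\frac{\mu A}v,\quad\Psi_{\mu v}=\frac{(1-x^2)A}{2v},\quad\Psi_{vv}=\frac{QA}{4v}.
$$
With $M(t)=\Phi(-t)/\phi(t)$ the Mills ratio, $H(S)\ge0$ reads
\begin{equation}\label{tail}
P(S\ge1)/A\le\sigma M(-x)-\kappa.
\end{equation}

Absorb the constant $\xi_i$ into $m$. We say that {\em type} $p\in(0,1)$ is present if $r_p\ge1$ of the $p_i$ equal $p$, that type $0$ is present if $a>0$, and that type $1$ is present if $b>0$. Let $v_p$ be the variance contributed by type $p$, so $v_0=a$, $v_1=b$ and otherwise $v_p=r_ppq$. We use the convention $1/r_0=1/r_1=0$.

Let $f(j)=P(S=j)/A$. Define $f_p$ from $f$ by dividing its generating function by $q+pz$. For a present $p\in(0,1)$ this removes one Bernoulli summand, while $f_0=f$ and $f_1(j)=f(j+1)$. Define $f_{pp'}$ by two such divisions, and let $D(p,p')=f_{pp'}(0)-f_{pp'}(-1)$. Then
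\begin{equation}\label{dd}
f_p(0)-f_{p'}(0)=(p-p')D(p,p').
\end{equation}

To {\em move type $p$ by $t$} means to replace $a$ by $a+t$ if $p=0$, to replace $b$ by $b-t$ if $p=1$, and otherwise to add $t/r_p$ to each parameter equal to $p$. This changes $\mu$ by $t$ and $v$ by $(1-2p)t-t^2/r_p$, and the derivative of $P(S\le0)$ is $-Af_p(0)$. The first order conditions for a maximum are therefore
\begin{equation}\label{first}
f_p(0)=1+\eta(1-2p)\ \text{ for present }p,\qquad f(0)\ge1+\eta,\qquad f(1)\le1-\eta.
\end{equation}
In particular $\eta\le1$. By (\ref{dd}), for present $p$,
\begin{equation}\label{deq}
D(p,p')=-2\eta\ \text{ for present }p'\ne p,\qquad D(p,1)\le-2\eta\ \text{ if }p\ne1.
\end{equation}

The second order conditions involve the quadratic
$$
W(p)=\kappa+\mu\eta-(1+3\eta+2\mu\eta)p+4\eta p^2,
$$
for which $W(0)=\kappa+\mu\eta$ and $W(1)=\kappa-1+(1-\mu)\eta$.

\begin{lemma}\label{W}
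Let $S$ be extremal.
\begin{enumerate}
\item[(a)] For present $p$, $W(p)=(v_p-pq)(D(p,p)+2\eta)$, read as $0$ if $r_p=1$.
\item[(b)] $W(0)>0.09$ and $a>0$.
\item[(c)] If $b=0$ then $W(1)\le0$ and $\kappa\le1$.
\item[(d)] $W(p)\ge0$ for present $p\in(0,1)$. If no such type is present and $b>0$, then $W(1)\ge0$.
\item[(e)] For real $t_p$ indexed by the present types, with $\delta_1=\sum t_p$ and $\delta_2=\sum(1-2p)t_p$,
$$
\sum_p\frac v{v_p}W(p)t_p^2\le\kappa\delta_1^2+(1-x^2)\delta_1\delta_2+\frac Q4\delta_2^2.
$$
\end{enumerate}
\end{lemma}

\proof For each summand $Y$ of $S$, of type $p$, and bounded $\psi$, the quantity $E(Y-EY)\psi(S)$ equals $\Var Y$ times the mean of $\psi(\cdot+1)-\psi(\cdot)$ under the law $Af_p$. Summing, with $\psi={\bf 1}_{\{0\}}$, gives $\mu f(0)=\sum v_{p'}D(0,p')$. The same identity for $f_p$ reads
\begin{equation}\label{stein}
(\mu-p)f_p(0)=\sum_{p'}v_{p'}D(p,p')-pqD(p,p).
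\end{equation}
Substituting (\ref{first}), (\ref{deq}) and $2\eta v=\kappa-\mu$ yields (a).

For (b), write $W(0)=\kappa-x^2/2+\kappa x/(2\sigma)$. If $x<0$ then (\ref{tail}) gives $\kappa\le\sigma M(|x|)\le\sigma/|x|$. So in all cases
$$
W(0)\ge\tfrac23e^{x^2/2}-\tfrac12x^2-\tfrac12\ge\tfrac12-\log\tfrac32>0.09.
$$
Suppose $a=0$, and let $\epsilon=f(0)-1-\eta\ge0$. By (\ref{dd}), $D(0,p)=-2\eta-\epsilon/p$ for present $p$, so (\ref{stein}) gives $W(0)=-\epsilon U$, where $U=\mu+\sum v_p/p$ is the largest value of $S$. Hence $U<0$. Then $f(0)=0$ and $\mu<0$, so $\eta>0$, contradicting (\ref{first}).

For (c), let $\epsilon=1-\eta-f(1)\ge0$. Now $D(1,p)=-2\eta-\epsilon/q$, and (\ref{stein}) gives $W(1)=-\epsilon(m+1)$. As $P(S\le0)>0$ we have $m\ge0$, so $W(1)\le0$. If $\kappa>1$ this forces $(\mu-1)\eta>0$. Since $\eta<0$ would give $\mu>\kappa>1$, we must have $\mu>1$ and $0<\eta\le1$. But then $W(1)\ge\kappa-\mu>0$.

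For (d), by (a) we may assume $r_p\ge2$. Replacing two parameters $p,p$ by $p\pm\epsilon$ changes $H$ by $-\epsilon^2A(D(p,p)+2\eta)+o(\epsilon^2)$, so $W(p)\ge0$. If there is no Bernoulli summand, replace $N_b'$ by $N'_{b-\epsilon}$ plus a Bernoulli variable of mean $\epsilon$. This stays in ${\cal P}_N$ and changes $H$ by $-\frac12\epsilon^2A(D(1,1)+2\eta)+o(\epsilon^2)$.

For (e), move each type $p$ by $\epsilon t_p$. By (\ref{deq}) and (a), the second derivative of $P(S\le0)$ at $\epsilon=0$, divided by $A$, is
$$
\sum_{p\ne p'}D(p,p')t_pt_{p'}+\sum_p\Big(1-\frac1{r_p}\Big)D(p,p)t_p^2=-2\eta\delta_1^2+\sum_p\Big(\frac{2\eta}{r_p}+\frac{W(p)}{v_p}\Big)t_p^2.
$$
The corresponding quantity for $\Psi$ is
$$
\frac1v\Big(\mu\delta_1^2+(1-x^2)\delta_1\delta_2+\frac Q4\delta_2^2\Big)+2\eta\sum_p\frac{t_p^2}{r_p}.
$$
The first cannot exceed the second, and $\mu+2\eta v=\kappa$. \bbox

Let $p\ne0$ be present with $W(p)\ge0$. In (e) take $t_p=1$, $t_0=-1$ or $-1/2$, and the other $t$'s zero. Since $a+v_p\le v$, the Cauchy Schwarz inequality gives
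\begin{align}
\Big(\sqrt{W(0)}+\sqrt{W(p)}\Big)^2&\le\frac vaW(0)+\frac v{v_p}W(p)\le Qp^2,\label{h1}\\
\Big(\tfrac12\sqrt{W(0)}+\sqrt{W(p)}\Big)^2&\le\frac\kappa4-(1-x^2)w+Qw^2,\qquad w=p-\tfrac14.\label{h2}
\end{align}

\begin{lemma}\label{reduce}
If $S$ is extremal and not of the form $N_a-m$, then $\eta>0$ and one of the following holds.
\begin{enumerate}
\item[(I)] $S=N_a+\xi-m$, where $\xi$ is Bernoulli with parameter $p\in(0,1)$, and $W(p)=0\ge W(1)$.
\item[(II)] $S=N_a-N_b'-m$ with $b>0$ and $W(1)\ge0$.
\end{enumerate}
\end{lemma}

\proof By Lemma \ref{W}(d) some type $p\ne0$ is present with $W(p)\ge0$. Suppose $\eta\le0$, that is, $\mu\ge\kappa$. Then $Q\le x^4/\mu$ and
$$
W(0)-\kappa^2/\mu=(\mu-\kappa)(\kappa-x^2/2)/\mu\ge0,
$$
so (\ref{h1}) gives $\kappa\le x^2\le2\log(3\kappa/2)$. This forces $\kappa>1.2$, and hence $b>0$ by Lemma \ref{W}(c). Also $W(1)\ge\kappa-1\ge\kappa(\kappa-1)/\mu$. Now (\ref{h1}) with $p=1$ yields
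$$
1.4\kappa\le\kappa+\sqrt{\kappa(\kappa-1)}\le x^2\le2\log(3\kappa/2)\le3\kappa/e,
$$
which is false. Thus $\eta>0$.

If there is no Bernoulli summand we are in case (II). So let $p\in(0,1)$ be present, and suppose first that $b>0$. The differences $d_j$ of $f_p$ satisfy $d_0=d_1=-2\eta$ by (\ref{deq}), so $d_2\ge-2\eta$ by Lemma \ref{facts}. Hence $D(1,1)=qd_2+pd_1\ge-2\eta$ and $W(1)\ge0$. The choice $(t_0,t_p,t_1)=(q,-1,p)$ in Lemma \ref{W}(e) has $\delta_1=\delta_2=0$ and gives $W(0)\le0$, a contradiction. So $b=0$ and $W(1)\le0$.

Suppose $r_p\ge2$, and now let $d_j$ be the differences of $f_{pp}$. By Lemma \ref{W}(a),(d) and (\ref{deq}),
$$
d_0\ge-2\eta,\qquad qd_0+pd_{-1}=-2\eta,\qquad qd_1+pd_0\le-2\eta.
$$
Thus $d_{-1},d_1\le-2\eta$. As $f_{pp}$ is log-concave with support unbounded above, $d_{-1}<0$ implies $d_0<0$. Then $d_0^2\le4\eta^2\le d_{-1}d_1$, against Lemma \ref{facts}. Hence $r_p=1$ and $W(p)=0$. Since $W$ is convex with $W(0)>0\ge W(1)$, it has at most one zero in $(0,1)$, and we are in case (I). \bbox

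The next two lemmas are proved in the Appendix.

\begin{lemma}\label{exclude}
Cases (I) and (II) do not occur, so every extremal $S$ has the form $N_a-m$.
\end{lemma}

\begin{lemma}\label{poisson}
For $c=0.267$, no variable $N_a-m$ is extremal.
\end{lemma}

\noindent{\it Proof of Theorem \ref{bern}.} A positive supremum of $H$ over ${\cal P}_N$ is attained. Indeed, on $\{H\ge\delta\}$ with $\delta>0$ we have $\sigma>c$, the Berry Esseen theorem bounds $\sigma$ from above, and Chebyshev's inequality bounds $|x|$. So the parameters range over a compact set.

For $c=0.267$, Lemmas \ref{exclude} and \ref{poisson} now show that $H\le0$, whence $c_*\le0.267$. Taking $a=m\to\infty$ in (\ref{cstar}) and using Ramanujan's formula (\ref{ram}) below gives $c_*\ge2\phi(0)/3$.

We may therefore take $c=c_*$. Then $H\le0$ for all shifted Poisson laws, so by Lemma \ref{exclude} $H\le0$ on ${\cal P}_N$, with equality only for such laws. Finally, if $T$ has $N$ summands, $d_K(T)$ is the maximum of $H(S)+c_*/\sigma$ over the variables $S=T-j$ and $S=j-T$, $0\le j\le N$. These belong to ${\cal P}_N$ and are bounded, so $d_K(T)<c_*/\sigma$. \bbox

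\section{Normal approximation of $X$}\label{sec3}
Let $\varepsilon_j=-1$ if bulb $j$ ends on, and $\varepsilon_j=1$ otherwise. Expanding the product in each stage and using the independence of the stages,
\begin{equation}\label{four}
E\prod_{j\in B}\varepsilon_j=\Lambda_{|B|}\quad\text{for }B\subset\{1,\ldots,n\}.
\end{equation}
We use the following case of Szeg\H{o}'s composition theorem \cite{sz}. If $\sum\binom n\ell\alpha_\ell z^\ell$ and $\sum\binom n\ell\beta_\ell z^\ell$ have degree $n$ and all their zeros in the closed unit disk, then so does $\sum\binom n\ell\alpha_\ell\beta_\ell z^\ell$.

\begin{lemma}\label{zeros}
For every switch pattern, $X$ has the law of $j_0+2T$, where $j_0$ is an integer and $T$ is a finite sum of independent Bernoulli variables.
\end{lemma}

\proof By (\ref{four}),
$$
L(z):=E(1-z)^X(1+z)^{n-X}=E\prod_{j=1}^n(1+z\varepsilon_j)=\sum_{\ell=0}^n\binom n\ell\Lambda_\ell z^\ell.
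$$
For a single stage of size $s$ this polynomial is $(1-z)^s(1+z)^{n-s}$. By (\ref{lam}), Szeg\H{o}'s theorem and induction on $k$, all zeros of $L$ lie in the closed unit disk. The parity of $X$ is that of $\sum s_r$, so $\Lambda_n=\pm1$, while $\Lambda_0=1$. The moduli of the zeros thus have product one, and all zeros lie on the unit circle.

Suppose $Eu^X=0$. Then $u\ne-1$ by parity, and $z=(1-u)/(1+u)$ satisfies $L(z)=(1+z)^nEu^X=0$. Hence $|z|=1$, that is, $u$ is imaginary. As $Eu^X$ has real coefficients and equals one at $u=1$, it factors as $u^{j_0}\prod_i(q_i+p_iu^2)$ with $0<p_i<1$. \bbox

\noindent{\it Proof of Theorem \ref{main}.} By Lemma \ref{zeros}, $d_K(X)=d_K(T)$ and $\Var T=\sigma^2/4$, so the upper bound and (\ref{crange}) follow from Theorem \ref{bern}. The lower bound is the argument of \cite{ms}. Adding an independent uniform variable on $(0,1)$ to $T$ gives a density bounded by $\max_jP(T=j)$ with variance $\Var T+1/12$. This maximum is therefore at least $(1+12\Var T)^{-1/2}$, and $d_K(T)$ is at least half of it.

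For optimality, fix $a>0$ and take ${\bf s}=(s,s)$ with $s=\lfloor\sqrt{an}\rfloor$. Then $X=2(s-Y)$, where the hypergeometric variable $Y$ counts the bulbs toggled twice. As $n\to\infty$, $Y$ converges in law to $N_a$, and its mean and variance tend to $a$. Hence for every $m$,
$$
\liminf_{n\to\infty}\sigma\,d_K(X)\ge2\sqrt a\left(P(N_a\le m)-\Phi\big((m-a)/\sqrt a\big)\right).
$$
Take the supremum over $a$ and $m$. \bbox

\section{Spectral Estimates}\label{sec4}
Here ${\bf s}={\bf n}$. Let $K_\ell(j)=\binom n\ell\lambda_{n,\ell,j}$ be the Krawtchouk polynomials, so $K_1(j)=n-2j$ and $K_2(j)=((n-2j)^2-n)/2$.

\begin{lemma}\label{rem}
For $i=2,3$ we have $\sum_{i\le\ell\le n/2}\binom n\ell^{1/2}|\Lambda_\ell|\le e^{-in+o(n)}$.
\end{lemma}

\proof Corollary 16 of \cite{dilv} states that $|\lambda_{n,\ell,s}|\le(\ell/n+(1-2s/n)^2)^{\ell/2}$ for $1\le\ell\le n$. Take the product over $s$ and compare the sum of logarithms with an integral. Uniformly in $1\le\ell\le n/2$,
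$$
\binom n\ell^{1/2}|\Lambda_\ell|\le\exp\Big(\frac\ell2\big(n\Gamma(\ell/n)+O(\log n)\big)\Big),\qquad\Gamma(\beta)=\int_0^1\log(\beta+\tau^2)\,d\tau.
$$
The function $\Gamma$ is increasing, with $\Gamma(0+)=-2$ and $\Gamma(1/2)<-0.24$. So each term with $\ell\le30$ is at most $e^{-\ell n+o(n)}$, and the others sum to at most $e^{-3.7n+o(n)}$. \bbox

\noindent{\it Proof of Theorem \ref{tv}.} Let $Y$ be Bin$(n,1/2)$, so that $EK_\ell(Y)^2=\binom n\ell$. By (\ref{four}) and Fourier inversion on $\{-1,1\}^n$,
$$
P(X=j)=P(Y=j)\sum_{\ell=0}^n\Lambda_\ell K_\ell(j).
$$
Here $\Lambda_{n-\ell}=\Lambda_n\Lambda_\ell$, $K_{n-\ell}(j)=(-1)^jK_\ell(j)$, and $P(C_n=j)=(1+\Lambda_n(-1)^j)P(Y=j)$. Let $i=1$ for odd $n$, and $i=2$ for even $n$, when $\Lambda_1=0$. Pairing $\ell$ with $n-\ell$ and applying Lemma \ref{rem},
\begin{equation}\label{lead}
d_{TV}(X,C_n)=\tfrac12|\Lambda_i|\,E|K_i(C_n)|+O\big(e^{-(i+1)n+o(n)}\big).
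\end{equation}
The variable $(n-2C_n)/\sqrt n$ is asymptotically standard normal with bounded fourth moment. Therefore $E|K_1(C_n)|\sim\sqrt{2n/\pi}$ and $E|K_2(C_n)|\sim2n\phi(1)$.

For odd $n$, Stirling's formula gives $|\Lambda_1|=(n!!)^2/n^{n+1}\sim2e^{-n}$. For $n=2h$,
$$
|\Lambda_2|=\frac1{n-1}\left(\frac{4^h(h!)^2}{(n(n-1))^h}\prod_{j=1}^h\Big(1-\frac n{4j^2}\Big)\right)^2.
$$
The fraction inside is asymptotic to $\pi ne^{1/2-n}$. The product over all $j\ge1$ is $\sin(\pi\sqrt n/2)/(\pi\sqrt n/2)$, and the product over $j>h$ tends to $e^{-1/2}$. Hence $|\Lambda_2|=(4+o(1))e^{2-2n}\sin^2(\pi\sqrt n/2)$. Substitute in (\ref{lead}). \bbox

\section*{Appendix}
We keep the notation of Section \ref{sec2}, and write $J=\sigma(P(S\le0)-\Phi(-x))$, so $J\ge c$ for extremal $S$. Decimal bounds are rounded in the safe direction. By Lemma \ref{facts} and (\ref{first}), an extremal $S$ satisfies
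\begin{equation}\label{peak}
\phi(x)(1+\eta)\le0.4689.
\end{equation}

We first show, without assuming extremality, that
\begin{equation}\label{small}
J<0.2655\quad\text{if }S=N_a-N_b',\ \ a\ge b\ge0,\ \ 0.4\le v\le0.64.
\end{equation}
Let $\pi(u)=P(N_{ua}=N'_{ub})=e^{-uv}\sum_j(u^2ab)^j/(j!)^2$. The derivative in $u$ of $P(N_{ua}\le N'_{ub})-\pi(u)/2$ is $-\mu\pi(u)/2$. Since $\pi(u)\ge e^{-uv}$,
$$
P(S\le0)\le\frac12+\frac{\pi(1)}2-\frac{\mu(1-e^{-v})}{2v}.
$$
Here $\pi(1)\le e^{-v}(1+1.03ab)$, $4ab=v^2-\mu^2$ and $\sigma e^{-v}\le0.429$. The tangent to $\Phi$ at $0.66$ gives $\Phi(x)\le0.5337+0.321x$ for $x\ge0$. With $h(v)=(1-e^{-v})/(2\sigma)$, it follows that
\begin{align*}
J&\le\sigma(0.0337+e^{-v}/2)+\mu(0.321-h(v))+0.056(v^2-\mu^2)\\
&\le\sigma(0.0337+e^{-v}/2)+\Big[0.056v^2+(0.321-h(v))^2/0.224\Big].
\end{align*}
On $[0.4,0.64]$ the first term is concave, and its tangent at $v=0.55$ bounds it by $0.2393$. The function $h(v)=\frac12\int_0^1\sqrt v\,e^{-uv}du$ is concave there and less than $0.321$, so the bracket is convex. Its values at the endpoints are below $0.0259$. This proves (\ref{small}).

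\subsection*{Proof of Lemma \ref{exclude}, case (I)}
Here $b=0$, so $\mu<\kappa\le1$. The number $p$ is the smaller zero of $W$, and the other zero is at least $1$. From (\ref{h1}) and (\ref{h2}),
\begin{equation}\label{I}
W(0)\le Qp^2,\qquad\mu\eta/4+(1-x^2)w\le Qw^2.
\end{equation}

{\it Suppose $\mu\le0$.} Put $\zeta=-\mu\eta$, and note that $\zeta\ge x^2/2$ and $Q\le6\eta$. From $W(1)\le0$ and (\ref{kap}) we have $\eta+\zeta\le(1-x^2)/3$. As $W(0)=p(1+3\eta-2\zeta-4\eta p)$, the first part of (\ref{I}) gives $p\ge(1+3\eta-2\zeta)/(10\eta)\ge0.6$. So $w\ge0.35$, and the second part gives
$$
1-x^2\le6\eta w+0.72\zeta.
$$
The zeros of $W$ sum to at least $p+1$, so $4\eta p\le1-\eta-2\zeta$. Thus $6\eta w$ is at most $1.5-3\eta-3\zeta$, and also at most $4.5\eta$. Averaging these with weights $3/5$ and $2/5$ gives $6\eta w\le0.9-1.8\zeta$. Hence $x^2\ge0.1+1.08\zeta\ge0.1+0.54x^2$, and $x^2>0.217$. On the other hand,
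$$
1-x^2\le4.5\eta+0.72\zeta\le1.5(1-x^2)-3.78\zeta\le1.5-3.39x^2,
$$
so $x^2<0.21$, a contradiction.

{\it Suppose $\mu>0$ and $m\ge2$.} Then $v=\mu+m-p^2>1+\mu$, so $x^2<\mu/2<1/2$, and (\ref{kap}) gives $\kappa\le0.67+0.191\mu$. Therefore
$$
Qv=3(\kappa-\mu)+\mu x^2\le2.01-1.9\mu.
$$
As $W(0)>2/3$, (\ref{I}) gives first $w>0$, and then $1<v-\mu^2\le(2.01-1.9\mu)w$. This yields $p>0.74$. Since $w<3/4$, it also yields $\mu<0.36$, so $\kappa<0.74$. But then $W(0.74)=\kappa-0.74-\eta(0.48\mu+0.0296)<0$, although $W>0$ on $[0,p)$.

{\it Suppose $\mu>0$ and $m\le1$.} As $f_p(-1)=f_p(0)+2\eta>0$, we have $m=1$. So $Af_p(j)=P(N_a=j+1)$, $\mu=a-q$ and $v=a+pq$. Now (\ref{first}) and (\ref{deq}) give
$$
2\eta A=(1-a)e^{-a},\qquad A=e^{-a}G\ \text{ with }\ G=\frac{1+a}2-(1-a)q,\qquad\frac{a^2}2-a\le a-1.
$$
Hence $0.585<a<1$ and $G\le1$. By Lemma \ref{W}(a), $AW(0)/a=p(2-a)e^{-a}$, so (\ref{h1}) implies
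$$
(2-a)v/p\le3(1-a)+\mu^3/v^2.
$$
If $q\ge1/4$ then $v/p\ge4a/3+1/4$ and $\mu\le a-1/4\le3v/4$, so
$$
(2-a)(4a/3+1/4)\le3(1-a)+\tfrac9{16}(a-1/4).
$$
This fails at $a=0.585$ and at $a=1$, and hence between them by concavity. Thus $q<1/4$. Finally,
$$
c=\sigma A(\mu+2\eta v)=\tfrac12\sqrt{a+q-q^2}\;e^{-a}\big(a(3-a)-q(5a-1-2a^2)\big).
$$
The right side is log-concave in $q\in[0,1/4]$, and log-concave in $a\in[0.585,1]$ for $q=0$ and for $q=1/4$. It exceeds $0.269$ at the four corners, contradicting $c\le0.267$. \bbox

\subsection*{Proof of Lemma \ref{exclude}, case (II)}
Here $f(0)=1+\eta$ and $f(1)=1-\eta$. By Lemma \ref{W}(a), $f(2)-f(1)\ge-2\eta$. By Lemma \ref{facts} the differences $d_j$, $j\ge1$, of $f$ are negative and the ratios $d_{j+1}/d_j$ are nonincreasing. So $d_j\ge-2\eta$ for all $j\ge1$, and
\begin{equation}\label{conv}
P(S\ge1)/A\ge j-j^2\eta\quad\text{for }j=1,2,3.
\end{equation}

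{\it Suppose $\mu\le0$,} and let $t=-x$. Then $\eta=t/(2\sigma)+\kappa/(2\sigma^2)$, $-\mu\eta=t^2/2+\kappa t/(2\sigma)$ and $Q=6\eta-t^3/\sigma$. Inequality (\ref{h2}) with $p=1$ becomes
\begin{equation}\label{II}
\sqrt{W(0)W(1)}+\Big(\kappa-\frac14-\frac{3t^2}8\Big)+\frac t\sigma\Big(\frac{3\kappa}8+\frac{9t^2}{16}\Big)\le\frac{19}8\eta.
\end{equation}
By (\ref{kap}) the second term is at least $5/12-t^2/24+t^4/12\ge0.411$, so $\eta>0.17$. Note also that $W(1)\ge\kappa-1+t^2/2+\eta$.

If $M(t)\le\alpha-\beta t$ with $\beta>0$, then (\ref{tail}) and $\sigma t=2\eta\sigma^2-\kappa$ give
\begin{equation}\label{chord}
P(S\ge1)/A\le\alpha\sigma-2\beta\eta\sigma^2-(1-\beta)\kappa\le\frac{\alpha^2}{8\beta\eta}-(1-\beta)\kappa.
\end{equation}
As $M$ is convex we may use chords. The comparisons with (\ref{conv}) below need checking only at the endpoints, by convexity in $\eta$.

For $t\le1/2$, (\ref{peak}) gives $\eta<0.34$. With $(\alpha,\beta)=(1.2534,0.7539)$ the bound (\ref{chord}) is at most $0.261/\eta-0.164$. This is less than $3-9\eta$ on $[0.17,0.2]$ and less than $2-4\eta$ on $[0.2,0.34]$, contradicting (\ref{conv}).

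For $1/2\le t\le1$ we have $\kappa\ge0.7554$. Both $W(0)$ and $W(1)$ exceed $0.05$, and their sum $2\kappa-1+\eta$ exceeds $0.68$. So $\sqrt{W(0)W(1)}>0.177$, and (\ref{II}) gives $\eta>0.24$. With $(\alpha,\beta)=(1.0971,0.4413)$ the bound (\ref{chord}) is at most $0.341/\eta-0.422$. This is less than $2-4\eta$ on $[0.24,1/3]$ and less than $1-\eta$ on $[1/3,1]$, again contradicting (\ref{conv}).

For $t\ge1$ we have $\kappa\ge1.099$ and $W(1)\ge0.76$, and the first two terms of (\ref{II}) are at least $0.26$ and $0.45$. By (\ref{tail}), $1/\sigma\le M(t)/\kappa$, where $tM(t)\le1$ and $M(t)^2\le0.43$. So (\ref{II}) gives the contradiction
$$
0.71\le0.22\,t/\sigma+1.19\,\kappa/\sigma^2\le(0.22+1.19\cdot0.43)/1.099<0.67.
$$

{\it Suppose $\mu>0$.} We use the recursion
\begin{equation}\label{rec}
(j+m)f(j)=af(j-1)-bf(j+1).
\end{equation}
At $j=1$ it gives $m+1>a-b$, that is, $\mu<1$. Then $W(1)\ge0$ gives $\eta\ge1-\kappa$, while (\ref{peak}) gives $1+\eta\le1.764\kappa$. So $\kappa>0.7235$, and $x>0.39$ by (\ref{kap}).

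If $m\ne0$ then $v=\mu+m+2b>1+\mu$. For $m<0$ this is because (\ref{rec}) at $j=0$ gives $b>|m|$.

Assume $v\ge0.64$. We claim that $x\le0.71$. If $v\ge1+\mu$ then $x^2<1/2$. Otherwise $m=0$ and $v<2$, and (\ref{rec}) gives $f(2)/f(1)\le a/2$ and $f(0)/f(1)\le1/a+b/2$. As $f(0)+f(2)\ge2f(1)$, we get $a\le2/(4-v)$, and
$$
x=\frac{2a-v}\sigma\le\frac{(2-v)^2}{(4-v)\sigma}<0.69.
$$
This proves the claim. Now, with $\bar\kappa=0.67e^{x^2/2}$,
$$
W(1)=\kappa-1+\tfrac12\Big(\frac1\sigma-x\Big)\Big(\frac\kappa\sigma-x\Big)\le\bar\kappa-1+\tfrac12(1.25-x)(1.25\bar\kappa-x).
$$
The right side is convex on $[0.39,0.71]$ and below $-0.03$ at both ends, contradicting $W(1)\ge0$.

Hence $v<0.64$, so $m=0$ and $\mu\le v$. Then $\phi(x)(1+\eta)\ge\phi(\sigma)/2+c/(2v)$, which exceeds $0.49$ if $v\le0.4$. By (\ref{peak}) we have $v>0.4$, and (\ref{small}) contradicts $J\ge c$. \bbox

\subsection*{Proof of Lemma \ref{poisson}}
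Let $S=N_a-m$ be extremal for $c=0.267$. Then $m\ge0$, $v=a=m+\mu$ and $f(0)=1+\eta$. Also $\kappa\le1$, so $x^2<0.81$.

If $m=0$ then $v=x^2$, and $f(0)=1+\eta$ reads $\sigma e^{-v}=\phi(\sigma)/2+c/(2v)$. The left side is always below $0.43$, and is at least $0.4$ on $[0.64,0.81]$. The right side decreases in $v$, exceeds $0.49$ at $v=0.4$, and is below $0.36$ at $v=0.64$. So $0.4<v<0.64$, and (\ref{small}) contradicts $J\ge c$.

Let $m\ge1$ and $y=\mu/m$. Write $m!=\sqrt{2\pi m}\,(m/e)^me^{\rho}$. Stirling's series gives $\frac12\log(1+\frac1{6m})\le\rho\le\frac1{12m}$. The equation $f(0)=1+\eta$ becomes
\begin{equation}\label{crit}
\log(1+\eta)=\tfrac12\log(1+y)-\rho-m\psi(y),
\end{equation}
where
$$
\psi(y)=y-\log(1+y)-\frac{y^2}{2(1+y)}=\int_0^y\frac{u^2\,du}{2(1+u)^2}.
$$
If $\mu\le0$ then $-\psi(y)\le|y|^3/(6(1+y)^2)$. The right side of (\ref{crit}) is then at most $x^2|\mu|/(6a)\le\eta/3$, which is impossible for $0<\eta\le1$. So $\mu>0$, and $\psi(y)\le y^3/(6(1+y))$.

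Multiply (\ref{crit}) by $2a$, and use $\log(1+\eta)\le\eta$, $a\log(1+y)\ge\mu$ and $\kappa\le0.67+0.42x^2$. This gives
$$
2\mu\le0.67+0.42x^2+(1+y)(1+2\mu x^2)/6.
$$
As $y^2/(1+y)\le x^2<0.81$, we have $y<1.4$, and so $\mu<1.1$. Since $y\le\mu$, $x^2\le\mu^2/(1+\mu)$ and $(1+y)x^2\le\mu^2$, we also get
$$
2\mu\le0.837+\mu/6+0.42\mu^2/(1+\mu)+\mu^3/3.
$$
This fails at $\mu=0.53$ and $\mu=1.1$, and between them by convexity. Thus $0<\mu<0.53$.

If $m=1$, the tangent to $\Phi$ at $0.375$ gives
$$
J\le\sqrt a\,\big(e^{-a}(1+a)-0.49327\big)+0.37186(a-1).
$$
The right side is concave on $[1,1.53]$. At $a=1.43$ its value is below $0.26544$ and its slope lies in $(-0.0005,0)$. So $J<0.266$.

Finally let $m\ge2$. Ramanujan's formula, with the bounds proved in \cite{fgkp}, is
\begin{equation}\label{ram}
P(N_m\le m)=\tfrac12+\big(\tfrac23-\tau_m\big)P(N_m=m),\qquad\tau:=\frac4{135(m+8/45)}\le\tau_m\le\frac4{135(m+2/21)}.
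\end{equation}
Differentiating $P(N_a\le m)$ in $a$, and putting $I(u)=u-m\log(1+u/m)$, we find
$$
\frac J{\phi(0)}=\sigma\int_0^xe^{-z^2/2}dz+\sqrt{1+y}\;e^{-\rho}\Big(\frac23-\tau_m-\int_0^\mu e^{-I(u)}du\Big).
$$
The first term is at most $\mu-\mu^3/(6a)+\mu^5/(40a^2)$. The bound on $\psi$ gives $I(u)\le u^2/(2m)-u^3/(3ma)$ on $[0,\mu]$. So the last integral is at least $\mu-\beta$, where
$$
\beta=\frac{\mu^3}{6a}+\frac{\mu^4}{12ma}\le\frac{0.0282}{m+0.53}<\tau.
$$
Also $\sqrt{1+y}\,e^{-\rho}\le1+(\mu-1/6)/(2m+1/3)$. We have $0<2/3-\tau-\mu+\beta\le2/3-\mu$ and $(\mu-1/6)(2/3-\mu)\le1/16$, so
$$
\frac J{\phi(0)}\le\frac23+\Big(\frac1{32(m+1/6)}-\tau\Big)+\frac{\mu^4}{12ma}+\frac{\mu^5}{40a^2}.
$$
Each of the last three terms is largest for $m=2$ and $\mu=0.53$, where their sum is below $0.0023$. Hence $J<0.2669$, contradicting $J\ge c$. \bbox

\end{document}
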